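\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mfrak}[1]{\mathfrak{#1}}
\newcommand{\Mod}{\textnormal{Mod}}
\newcommand{\fmod}{\textnormal{mod}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\Irr}{\textnormal{Irr}}
\newcommand{\rad}{\textnormal{rad}}
\newcommand{\pp}{\textnormal{pp}}
\newcommand{\Tf}{\textnormal{Tf}}
\newcommand{\Latt}{\textnormal{Latt}}

\title{Periodic lattices, breadth and the m-dimension of blocks of $p$-adic group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

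\begin{document}

\begin{abstract}
Let $\Lambda$ be an order in a separable algebra over a complete discrete valuation domain, an Artin algebra or a complete Cohen--Macaulay isolated singularity over a perfect field. Consider a pp-pair whose values on $\Lambda$-lattices have finite length. We show that if it is open on infinitely many indecomposable lattices, almost all of which are periodic under Auslander--Reiten translation, then the interval it defines does not have breadth. Hence an order with only finitely many non-periodic indecomposable lattices is either of finite lattice type or has no breadth. This applies to isolated hypersurface singularities of every dimension. We also determine the m-dimension of the torsion-free modules over every block of a $p$-adic group ring, with no restriction on ramification or residue field. It is $1$ for finite lattice type and $3$ for a Klein four defect group with unramified coefficients. In all other cases even breadth is undefined.
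\end{abstract}

\maketitle

\section{Introduction}

The m-dimension and the breadth of the lattice of pp formulae are two basic measures of the complexity of a definable category of modules. When the first is defined, it equals the Cantor--Bendixson rank of the Ziegler spectrum. When the second is defined, there are no superdecomposable pure-injective modules. For finite-dimensional algebras, conjectures of Prest (see \cite{PSL}) predict that each is defined exactly in domestic representation type.

For an order $\Lambda$ over a complete discrete valuation domain $R$, the relevant category is the category $\Tf_\Lambda$ of $R$-torsion-free modules. Its study began with group rings \cite{MPT}, and Puninski and Toffalori treated the Klein four group over the $2$-adic integers \cite{Klein4}. The m-dimension of $\pp^1_\Lambda(\Tf_\Lambda)$ is $1$ in finite lattice type \cite[5.1]{Tfpart}. Gregory \cite[3.17]{Gregory} showed that it is $3$ for tame B\"ackstr\"om orders of infinite lattice type and undefined for wild ones. These last computations transport the problem to a hereditary algebra whose modules are already understood.

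The main theorem of this paper (see \ref{main}) needs neither a classification of the lattices nor a notion of tame or wild type. Here $\Lambda$ is an order of any Krull dimension satisfying the two standard conditions recalled in section \ref{secmain}, a lattice is a maximal Cohen--Macaulay module and $\tau$ is the Auslander--Reiten translate.

\begin{theorem*}
Let $\phi/\psi$ be a pp-pair such that $\phi(M)/\psi(M)$ has finite length over the ground ring for every $\Lambda$-lattice $M$. Suppose that $\phi/\psi$ is open on infinitely many indecomposable lattices and that all but finitely many of these are $\tau$-periodic. Then the interval $[\psi,\phi]$ in the lattice of pp formulae of $\Tf_\Lambda$ does not have breadth.
\end{theorem*}

So, \ref{dichotomy}, for an order with only finitely many non-periodic indecomposable lattices there is nothing between finite lattice type and undefined breadth. This covers isolated hypersurface singularities, normal surface singularities with torsion canonical class, and group rings of cyclic and generalised quaternion $p$-groups. The last of these is the main step in the following result (see \ref{blocks}).

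\begin{theorem*}
Let $R$ be a complete discrete valuation domain of characteristic $0$ and residue characteristic $p$. Let $B$ be a block of the group ring over $R$ of a finite group, with defect group $P$.
\begin{enumerate}
\item If $B$ is of finite lattice type then $\pp^1_B(\Tf_B)$ has m-dimension $1$.
\item If $P\cong C_2\times C_2$ and $2$ generates the maximal ideal of $R$ then $\pp^1_B(\Tf_B)$ has m-dimension $3$.
\item In all other cases $\pp^1_B(\Tf_B)$ has neither m-dimension nor breadth.
\end{enumerate}
\end{theorem*}

This is the integral counterpart of the work of Puninski, Puninskaya and Toffalori \cite{PPT} on group algebras over fields. The representation types of such group rings were studied by Dieterich \cite{Dieterich}. We do not use his classification, although the wild cases of (3) are handled by subspace constructions of a kind that is classical in that subject. Case (2) is deduced from Gregory's theorem on B\"ackstr\"om orders.

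Breadth was previously known to be undefined for wild algebras \cite{GP} and for particular tame classes, such as non-domestic string algebras \cite{Puninski}, tubular algebras \cite{HP} and some Jacobian algebras \cite{Sardar}. The proofs in the tame cases rest on detailed knowledge of the modules. Our proof has three steps.
\begin{itemize}
\item A summation by parts on the Auslander--Reiten quiver shows that a pp-pair as in the theorem grows linearly along some tube.
\item The growth rates form a faithful family of additive functions. This makes a totally ordered interval so rigid that the division ring attached to the generic point of a tube is finite-dimensional.
\item Maranda's theorem shows that this division ring is infinite-dimensional.
\end{itemize}
We borrow the analysis of periodic components by subadditive functions from Happel, Preiser and Ringel \cite{HPR}. The use of additive functions to describe generic modules is due to Crawley-Boevey \cite{CB}, and the passage from a tube to a generic module to Krause \cite{Krause}. The study of endomorphisms of a functor modulo finite length functors goes back to Herzog \cite{Herzog}.

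The third step also extends the theorem of Krause and Herzog that Krull--Gabriel dimension $1$ does not occur. In particular, \ref{gap}, no order over a complete discrete valuation domain with algebraically closed residue field has m-dimension $2$.

We do not prove the analogues of Prest's conjectures for all orders: the main theorem says nothing about pp-pairs which are open on infinitely many non-periodic lattices. Background is recalled as it arises, and \cite{PSL} is our general reference for the model theory of modules.

\section{Pp-pairs supported on periodic lattices}\label{secmain}

Let $R$ be a complete Gorenstein local ring of dimension $d$ with maximal ideal $\mfrak{m}$ and residue field $k$. We write $\ell$ for length over $R$. An \textbf{order} is an $R$-algebra $\Lambda$ which is maximal Cohen--Macaulay as an $R$-module. A \textbf{lattice} is a right $\Lambda$-module which is maximal Cohen--Macaulay over $R$. Let $\Latt_\Lambda$ be the category of lattices and $\Tf_\Lambda$ the smallest definable subcategory of $\Mod\text{-}\Lambda$ containing it. We assume the following throughout.
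\begin{itemize}
\item[(H1)] $\Lambda$ is an isolated singularity, that is, $\Lambda_{\mfrak{p}}$ has global dimension $\dim R_{\mfrak{p}}$ for all primes $\mfrak{p}\neq\mfrak{m}$.
\item[(H2)] There is an $\mfrak{m}$-primary ideal $\mfrak{a}$ such that $M\mapsto M/M\mfrak{a}$ sends indecomposable lattices to indecomposable modules and non-isomorphic lattices to non-isomorphic modules.
\end{itemize}
These conditions hold when $d=0$, with $\mfrak{a}=0$, so connected Artin algebras are included. By Maranda's theorem \cite[30.14 \& 30.19]{CR} they hold for orders in separable algebras over a complete discrete valuation domain. In that case $\Tf_\Lambda$ is the category of $R$-torsion-free modules. They also hold for commutative complete Cohen--Macaulay isolated singularities with a perfect coefficient field \cite[Chapter 6]{Yoshino}.

The category $\Latt_\Lambda$ is Krull--Schmidt and $(-)^*:=\Hom_R(-,R)$ is an exact duality between right and left lattices. The duals of projective lattices are called \textbf{injective}. By \cite{AB} and this duality, $\Latt_\Lambda$ is both contravariantly and covariantly finite in $\fmod\text{-}\Lambda$. By (H1) and \cite{Auslander}, every indecomposable lattice $M$ has a minimal left almost split map and a minimal right almost split map $E_M\to M$ in $\Latt_\Lambda$. If $M$ is not projective then there is an almost split sequence
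\[0\to\tau M\to E_M\to M\to 0.\]
Moreover $\tau$ is an equivalence from lattices modulo projectives to lattices modulo injectives. An indecomposable lattice $M$ is \textbf{periodic} if $\tau^nM\cong M$ for some $n\geq 1$. Projective and injective lattices are not periodic.

We write $\pp^n_\Lambda(\Tf_\Lambda)$ for the lattice of pp-$n$-formulae modulo equivalence on $\Tf_\Lambda$, or equivalently on $\Latt_\Lambda$. The \textbf{m-dimension} of a modular lattice is defined by repeatedly collapsing intervals of finite length, and its \textbf{breadth} by repeatedly collapsing totally ordered intervals \cite[Chapter 7]{PSL}. Neither increases on passing to sublattices or quotients, and their values on $\pp^n_\Lambda(\Tf_\Lambda)$ do not depend on $n$. A lattice with m-dimension has breadth. A non-trivial lattice with breadth has a non-trivial totally ordered interval.

Since $\Latt_\Lambda$ is covariantly finite, the finitely presented functors $\Latt_\Lambda\to\Mod\text{-}R$ form an abelian category and are exactly the functors defined by pp-pairs. The lattice of finitely presented subfunctors of the functor defined by $\phi/\psi$ is the interval $[\psi,\phi]$ in $\pp^n_\Lambda(\Tf_\Lambda)$.

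Let $\mcal{C}$ be the Serre subcategory of finitely presented functors whose values have finite length over $R$. Each object of $\mcal{C}$ is annihilated by a power of $\mfrak{m}$. The \textbf{support} of $F\in\mcal{C}$ is the set of isomorphism types of indecomposable lattices $M$ with $F(M)\neq 0$. For each indecomposable $M$, the simple functor $S_M:=\Hom(M,-)/\rad(M,-)$ lies in $\mcal{C}$ and has support $\{M\}$. So the Serre subcategory $\mcal{C}_0$ of objects of finite length consists of the functors in $\mcal{C}$ with finite support.

\begin{theorem}\label{main}
Suppose that $F\in\mcal{C}$ has infinite support and that all but finitely many lattices in its support are periodic. Then the lattice of finitely presented subfunctors of $F$ does not have breadth.
\end{theorem}

The hypothesis cannot be weakened to asking that the support contain infinitely many periodic lattices. Over the Kronecker algebra, which has m-dimension, the support of $\Hom(S,-)$ for $S$ simple regular consists of a tube together with infinitely many preinjective modules.

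We start with some elementary facts about $\mcal{C}$.

\begin{lemma}\label{basics}
Let $F\in\mcal{C}$.
\begin{enumerate}
\item For any finite set $\mcal{X}$ of indecomposable lattices, $F$ has a finite filtration in $\mcal{C}$ each of whose factors is simple or vanishes on $\mcal{X}$.
\item $F$ is exact on all but finitely many almost split sequences.
\item Suppose that $F$ is the cokernel of $\Hom(f,-)$, where $f:A\to B$, and that $F$ vanishes on injective lattices. Then $f$ is part of an exact sequence of lattices $0\to A\to B\to C\to 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $M\in\mcal{X}$ and $0\neq a\in F(M)$ then the subfunctor generated by $a$ has $S_M$ as a quotient. So $F$ has a three step filtration with middle factor $S_M$. Now use induction on $\sum_{M\in\mcal{X}}\ell F(M)$.

(2) Take an exact sequence $\Hom(A_2,-)\to\Hom(A_1,-)\to\Hom(A_0,-)\to F\to 0$. If $M$ is not a summand of any $A_i$ then the three representable functors are exact on the almost split sequence ending at $M$. By the long exact homology sequence, so is $F$.

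(3) Since $F(\Lambda^*)=0$, the map $f^*:B^*\to A^*$ is surjective. Its kernel is therefore a lattice. Dualise.
\end{proof}

The next lemma says that localising away from $\mcal{C}_0$ cannot produce anything which behaves like a lattice.

\begin{lemma}\label{infinite}
Let $\mcal{S}\supseteq\mcal{C}_0$ be a Serre subcategory of $\mcal{C}$ such that all objects of $\mcal{C}/\mcal{S}$ have finite length. If $F$ is a simple object of $\mcal{C}/\mcal{S}$ then its endomorphism ring is an infinite-dimensional division algebra over $k$.
\end{lemma}
\begin{proof}
The endomorphism ring $D$ is a division ring in which $\mfrak{m}$ is nilpotent, so it is a $k$-algebra. Let $U\in\mcal{C}$ be the functor $M\mapsto M/M\mfrak{a}$.

By \ref{basics}(1) we may assume that $F$ vanishes on injective lattices. We first show that $F$ lies in the Serre subcategory generated by $U$. By \ref{basics}(3), $F$ embeds in $\Ext^1_\Lambda(C,-)$ for some lattice $C$. By (H1) there is a system of parameters $\mathbf{y}=y_1,\ldots,y_d$ of $R$ annihilating the stable endomorphism ring of $C$. It then annihilates $\Ext^1_\Lambda(C,N)$ for every module $N$. So, if $y_i$ is regular on $N$, the map $\Ext^1_\Lambda(C,N)\to\Ext^1_\Lambda(C,N/Ny_i)$ is injective. Since $\mathbf{y}$ is a regular sequence on lattices, $F$ embeds in $M\mapsto\Ext^1_\Lambda(C,M/M\mathbf{y})$. This is a subquotient of a finite power of $M\mapsto M/M\mathbf{y}$. The powers of $\mfrak{a}$ give the latter functor a finite filtration whose factors are quotients of finite powers of $U$, as required.

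Suppose that $D$ is finite-dimensional. Let $E$ be the injective hull of $F$ in the Ind-completion of $\mcal{C}/\mcal{S}$. For $H\in\mcal{C}$, the $R$-module $\Hom(H,E)$ has finite length, since each composition factor of $H$ in $\mcal{C}/\mcal{S}$ contributes either $D$ or $0$. Let $G(H)$ be its Matlis dual. Then $G$ is an exact covariant functor on $\mcal{C}$ which vanishes on $\mcal{C}_0$ but not on $F$. By the previous paragraph $G(U)\neq 0$.

The Artin algebra $\overline{\Lambda}:=\Lambda/\Lambda\mfrak{a}$ acts on $U$, so $G(U)$ is a non-zero finitely generated $\overline{\Lambda}$-module. Let $N$ be an indecomposable summand of it and let $\sigma$ be the simple functor on $\fmod\text{-}\overline{\Lambda}$ corresponding to $N$. As $\sigma$ is finitely presented, it is built from the forgetful functor by finite direct sums, kernels and cokernels. Hence $\sigma\circ U\in\mcal{C}$ and, by exactness, $G(\sigma\circ U)\cong\sigma(G(U))\neq 0$. But by (H2), the support of $\sigma\circ U$ has at most one element. So $\sigma\circ U\in\mcal{C}_0$, a contradiction.
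\end{proof}

We now turn to the periodic lattices. Two indecomposable lattices are \textbf{adjacent} if there is an irreducible map between them in one direction or the other. Each indecomposable lattice is adjacent to only finitely many others. We call the $\tau$-orbit of a periodic lattice, and each of its members, \textbf{interior} if no member of the orbit is adjacent to a non-periodic lattice.

\begin{remark}\label{interior}
All but finitely many periodic lattices are interior.
\end{remark}
\begin{proof}
Let $Y$ be adjacent to a member of a periodic orbit $o$. If $Y$ is not projective then $\tau Y$ is again adjacent to a member of $o$. Only finitely many lattices have this property, so either $Y$ is periodic or some $\tau^iY$ is projective. Thus every periodic orbit which is not interior has a member adjacent to one of the finitely many indecomposable projectives.
\end{proof}

For $M,N$ indecomposable, let $d_M:=\ell(\End(M)/\rad\,\End(M))$ and $\Irr(M,N):=\rad(M,N)/\rad^2(M,N)$. The multiplicity of $M$ in $E_N$ is $\ell\,\Irr(M,N)/d_M$. If $N$ is not projective then $d_{\tau N}=d_N$ and $\ell\,\Irr(M,N)=\ell\,\Irr(\tau N,M)$. For periodic orbits $o,o'$ put
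\[X_o:=\bigoplus_{M\in o}M,\qquad E_o:=\bigoplus_{M\in o}E_M,\qquad w(o):=\sum_{M\in o}d_M,\qquad i(o,o'):=\sum_{M\in o,\,N\in o'}\ell\,\Irr(M,N).\]
Then $i(o,o')=i(o',o)$, and each member of $o'$ occurs in $E_o$ with multiplicity $i(o,o')/w(o')$. Adding up almost split sequences gives an exact sequence
\[0\to X_o\to E_o\to X_o\to 0.\]

The \textbf{orbit graph} has the periodic orbits as vertices, with $o$ joined to $o'$ when $i(o,o')\neq 0$. It is locally finite and may have loops. For a function $g$ on its vertices, define
\[\Delta g(o):=2g(o)-\sum_{o'}\frac{i(o,o')}{w(o')}g(o').\]
Fix a system of parameters $\mathbf{x}$ of $R$ contained in $\mfrak{a}$ and put $r(M):=\ell(M/M\mathbf{x})$. This is positive on non-zero lattices and additive on short exact sequences of lattices. Writing $r(o):=r(X_o)$, we have $\Delta r(o)=0$ whenever $o$ is interior.

The next lemma is essentially in \cite{HPR}. We include a proof since we allow loops and arbitrary $d$.

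\begin{lemma}\label{tails}
Every infinite connected component of the orbit graph consists of finitely many vertices together with a path $o_1,o_2,\ldots$ of distinct vertices such that
\[E_{o_n}\cong X_{o_{n-1}}\oplus X_{o_{n+1}}\text{ for }n\geq 2\]
and such that $r(o_{n+1})-r(o_n)$ is a constant $s>0$.
\end{lemma}
\begin{proof}
By K\"onig's lemma the component contains an infinite path $o_1,o_2,\ldots$ of distinct vertices. Along any such path
\[2r(o_n)=r(E_{o_n})\geq r(o_{n-1})+r(o_{n+1}),\]
with equality only if $E_{o_n}\cong X_{o_{n-1}}\oplus X_{o_{n+1}}$. So the integers $r(o_{n+1})-r(o_n)$ do not increase. They are non-negative because $r$ is positive. After discarding an initial segment they are therefore equal to a constant $s\geq 0$, and the statement about $E_{o_n}$ holds.

Suppose that $s=0$ and put $b:=r(o_1)$ and $c:=2^b$. Take $M\in o_n$ with $n>c+1$. Factoring repeatedly through right almost split maps, we see that any map $\Lambda\to M$ is a sum of composites
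\[\Lambda\to M_c\to\cdots\to M_1\to M_0=M,\]
where the $M_j$ belong to orbits on the path and the maps between them are not isomorphisms. By (H2) and Nakayama's lemma, the $M_j/M_j\mfrak{a}$ are indecomposable and the induced maps between them are not isomorphisms. They have length at most $b$, so by the Harada--Sai lemma each composite has image in $M\mfrak{a}$. Then $M=M\mfrak{a}$, which is absurd. So $s>0$.

For $n\geq 2$ the only neighbours of $o_n$ are $o_{n-1}$ and $o_{n+1}$. So, if the rest of the component were infinite, the path would extend to one which is infinite in both directions. On that path $r$ would be positive and concave, hence constant. This contradicts $s>0$.
\end{proof}

For each infinite component we fix a path $t=(o_1,o_2,\ldots)$ as in \ref{tails} and call it a \textbf{tail}. Note that $i(o_n,o_{n+1})=w(o_n)=w(o_{n+1})$ for $n\geq 2$. By \ref{basics}(2), for each $F\in\mcal{C}$ and all large $n$ the sequence
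\begin{equation}\label{mesh}
0\to F(X_{o_n})\to F(X_{o_{n-1}})\oplus F(X_{o_{n+1}})\to F(X_{o_n})\to 0
\end{equation}
is exact. Hence there are integers $\rho_t(F)\geq 0$ and $\beta_t(F)$ such that
\[\ell F(X_{o_n})=\rho_t(F)\,n+\beta_t(F)\]
for all large $n$. The function $\rho_t$ is additive on short exact sequences in $\mcal{C}$ and vanishes on $\mcal{C}_0$.

Let $\mcal{P}$ be the Serre subcategory of $\mcal{C}$ consisting of the functors whose support contains only interior lattices.

\begin{proposition}\label{faithful}
If $F\in\mcal{P}$ and $\rho_t(F)=0$ for every tail $t$ then $F$ has finite length.
\end{proposition}
\begin{proof}
For $H\in\mcal{P}$ and $M$ indecomposable and not projective, let
\[\chi_H(M):=\ell H(\tau M)-\ell H(E_M)+\ell H(M).\]
This vanishes for all but finitely many $M$. It also vanishes if $M$ is not periodic, since then none of the lattices involved is interior. We claim that
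\begin{equation}\label{balance}
\sum_{M\text{ periodic}}\frac{\chi_H(M)\,r(M)}{d_M}=0.
\end{equation}

Let $f:A\to B$ give a minimal projective presentation of $H$ and let $0\to A\to B\to C\to 0$ be as in \ref{basics}(3). The indecomposable summands of $A$ are in the support of $H$, so none is projective. Suppose that $B=B'\oplus P$ with $P$ indecomposable projective. The component $A\to P$ of $f$ is not a split epimorphism, so it factors through $E_P\to P$. No summand of $E_P$ is interior, so $H(E_P)=0$ and every map $A\to E_P$ factors through $f$. Thus $f=\theta f$ for an endomorphism $\theta$ of $B$ with image in $B'\oplus\rad\,P$. This contradicts minimality. So $B$ has no projective summand, and hence neither has $C$.

Evaluate the exact sequence
\[0\to\Hom(C,-)\to\Hom(B,-)\to\Hom(A,-)\to H\to 0\]
on the almost split sequence ending at $M$. This gives an exact sequence of complexes. The complex obtained from $\Hom(X,-)$ has homology only at its right hand end, of length $d_M[X:M]$, where $[X:M]$ is the multiplicity of $M$ as a summand of $X$. Comparing Euler characteristics,
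\[\chi_H(M)=d_M\big([A:M]-[B:M]+[C:M]\big).\]
So the left hand side of \eqref{balance} is $r(A)-r(B)+r(C)$, which is $0$. This proves the claim.

Next we average \eqref{balance} over $\tau$. Any $H\in\mcal{P}$ is a finitely presented functor on lattices modulo injectives, so $H\circ\tau$ is a finitely presented functor on lattices modulo projectives. Since lattices have left approximations by projectives, $H\circ\tau$ is finitely presented on $\Latt_\Lambda$. Hence $H\circ\tau\in\mcal{P}$, and $\chi_{H\circ\tau}(M)=\chi_H(\tau M)$ for periodic $M$.

Put $g(o):=\ell F(X_o)$, so that $\Delta g(o)=\sum_{M\in o}\chi_F(M)$. Let $N$ be a common multiple of the periods of the finitely many $M$ with $\chi_F(M)\neq 0$. Averaging \eqref{balance} over $H=F\circ\tau^j$ for $0\leq j<N$ gives
\begin{equation}\label{balance2}
\sum_o\frac{\Delta g(o)\,r(o)}{w(o)}=0.
\end{equation}

We compute the contribution of each component of the orbit graph to this sum. The product $g\,\Delta r$ is identically zero, because $g$ vanishes away from interior orbits and $\Delta r$ vanishes on them. Since $i$ is symmetric, for any finite set $V$ of vertices,
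\[\sum_{o\in V}\frac{\Delta g(o)\,r(o)}{w(o)}=\sum_{o\in V}\frac{\Delta g(o)\,r(o)-g(o)\,\Delta r(o)}{w(o)}=\sum_{o\in V,\ o'\notin V}\frac{i(o,o')}{w(o)w(o')}\big(g(o)r(o')-g(o')r(o)\big).\]
So a finite component contributes $0$. For a component with tail $t$, take $V$ to be the complement in it of $\{o_{n+1},o_{n+2},\ldots\}$ with $n$ large. As $\rho_t(F)=0$, we have $g(o_n)=g(o_{n+1})=\beta_t(F)\geq 0$. So the contribution is $\beta_t(F)s/w(o_n)$, where $s>0$ is as in \ref{tails}. All contributions are non-negative, so \eqref{balance2} gives $\beta_t(F)=0$ for every $t$. Therefore each component contains only finitely many lattices from the support of $F$.

Finally, consider the radical series of $F$. Its terms are finitely presented. If $S_{M'}$ occurs in the top of $\rad^{n+1}F$ then $M'$ is adjacent to some $M$ such that $S_M$ occurs in the top of $\rad^nF$. So all the radical layers are supported in finitely many components. By the previous paragraph only finitely many layers are non-zero. A finitely generated functor with zero top is zero, so $F$ has finite length.
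\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\mcal{A}:=\mcal{C}/\mcal{C}_0$ and suppose that the lattice of finitely presented subfunctors of $F$ has breadth. The lattice of subobjects of $F$ in $\mcal{A}$ is a non-trivial quotient of it. So some subquotient of $F$ is non-zero and uniserial in $\mcal{A}$. By \ref{basics}(1) and \ref{interior} we may choose this subquotient in $\mcal{P}$. Replace $F$ by it.

By \ref{faithful} there is a tail $t=(o_1,o_2,\ldots)$ with $\rho_t(F)>0$. Write $\rho:=\rho_t$. Passing to a further subquotient, we may assume that $e:=\rho(F)$ is the least positive value of $\rho$ on subquotients of $F$. Call a subobject $F'$ of $F$ in $\mcal{A}$ \textbf{low} if $\rho(F')=0$ and \textbf{high} if $\rho(F')=e$. Every subobject is low or high and, since $F$ is uniserial, every low subobject is contained in every high one. A \textbf{window} is a quotient of a high subobject by a low one.

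Let $\mcal{B}:=\mcal{C}/\ker\rho$. Its objects have finite length and $F$ is simple in it. All windows are canonically isomorphic to $F$ in $\mcal{B}$. Let $D:=\End_{\mcal{B}}(F)$. We will show that $\dim_kD\leq e^2$, contradicting \ref{infinite}.

\smallskip
\noindent\emph{Step 1. If two windows $H/L$ and $H'/L'$ are isomorphic in $\mcal{A}$ then $L=L'$ and $H=H'$.}

Let $x:H/L\to H'/L'$ be an isomorphism. Suppose that $L\neq L'$. By symmetry we may assume $L'\subsetneq L$. Put $L_0:=L'$ and define $L_{n+1}$ by $L_{n+1}/L=x^{-1}(L_n/L')$. Inductively each $L_n$ is low, and so is contained in $H'$. We have $L_1=L$, and $x$ induces isomorphisms $L_{n+2}/L_{n+1}\cong L_{n+1}/L_n$. Hence $n\,\rho_u(L/L')\leq\rho_u(F)$ for every tail $u$ and every $n$. So $\rho_u(L/L')=0$ for all $u$ and, by \ref{faithful}, $L/L'$ is zero in $\mcal{A}$. This is a contradiction, so $L=L'$.

Now suppose, again by symmetry, that $H'\subseteq H$. Then the images of the powers of $x$ form a descending chain in $H/L$ whose successive factors are all isomorphic to $H/H'$. The same argument gives $H=H'$.

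\smallskip
\noindent\emph{Step 2. Any finite set of elements of $D$ is induced by endomorphisms in $\mcal{A}$ of a single window. An endomorphism of a window which is non-zero in $D$ is an automorphism in $\mcal{A}$.}

A non-zero element of $D$ is represented by a morphism $H\to F/L'$ in $\mcal{A}$ with $H$ high and $L'$ low. Its kernel $L$ is low and its image is $H'/L'$ with $H'$ high. By Step 1 it induces an automorphism $x$ of $H/L$. Applying Step 1 to a smaller window and its image under $x$, we see that $x$ induces an automorphism of every smaller window. Given finitely many windows, the largest of their low subobjects and the smallest of their high subobjects give a window smaller than all of them. This proves the first statement. For the second, apply Step 1 to the isomorphism between the coimage and the image of the endomorphism.

\smallskip
\noindent\emph{Step 3. $\dim_kD\leq e^2$.}

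Let $x_1,\ldots,x_m\in D$ be linearly independent over $k$. By Step 2 they are induced by endomorphisms in $\mcal{A}$ of a window, which we represent by a functor $W\in\mcal{C}$. Each of these endomorphisms is a natural transformation from a subfunctor of $W$ of finite colength to a quotient of $W$ by a subfunctor of finite length. So the free algebra $S:=R\langle x_1,\ldots,x_m\rangle$ acts on $W(M)$, naturally in $M$, for all lattices $M$ with no summand in a certain finite set.

In particular, there is an $n_0$ such that, for $n>n_0$, the sequence \eqref{mesh} for $W$ is an exact sequence of $S$-modules. Hence, for each simple $S$-module $V$, the multiplicity of $V$ as a composition factor of $W(X_{o_n})$ has the form $a_Vn+b_V$ for $n\geq n_0$, with $a_V$ a non-negative integer. Only the composition factors of $W(X_{o_{n_0}})$ and $W(X_{o_{n_0+1}})$ can occur, and
\[\sum_Va_V\,\ell(V)=\rho(W)=e.\]
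So there is a simple $S$-module $V$ with $\ell(V)\leq e$ which is a composition factor of $W(X_{o_n})$ for all large $n$. Being simple and of finite length over $R$, it is a $k$-vector space.

If $m>e^2$ then some $y=\sum_j\lambda_jx_j$, with $\lambda_j\in R$ not all in $\mfrak{m}$, acts as zero on $V$. But $y$ is non-zero in $D$, so by Step 2 it is an automorphism of $W$ in $\mcal{A}$. Therefore, for all large $n$, it acts bijectively on $W(X_{o_n})$ and hence on $V$. This is impossible, so $m\leq e^2$.
\end{proof}

\section{Applications}

\subsection{Orders with periodic translation}

\begin{cor}\label{dichotomy}
Suppose that all but finitely many indecomposable $\Lambda$-lattices are periodic. If $\Lambda$ is not of finite lattice type then $\pp^1_\Lambda(\Tf_\Lambda)$ does not have breadth, and so does not have m-dimension.
\end{cor}
\begin{proof}
Apply \ref{main} to the functor $M\mapsto M/M\mfrak{a}$, whose support contains every indecomposable lattice.
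\end{proof}

When $k$ is countable, (H2) shows that there are only countably many lattices up to isomorphism, so $\mcal{C}$ has a countable skeleton. Ziegler's theorem \cite[7.8]{Ziegler}, applied to the countable many-sorted theory with sorts $\mcal{C}$, then turns \ref{main} and \ref{dichotomy} into the existence of a superdecomposable pure-injective module in $\Tf_\Lambda$.

\begin{cor}\label{singularities}
Let $\Lambda$ be a commutative complete Cohen--Macaulay isolated singularity with a perfect coefficient field. Suppose that $\Lambda$ is either a hypersurface or a normal surface singularity whose canonical module has finite order in the class group. Then either $\Lambda$ has finite Cohen--Macaulay type or $\pp^1_\Lambda(\Tf_\Lambda)$ does not have breadth.
\end{cor}
\begin{proof}
Over a hypersurface, $\tau$ is a power of the syzygy functor $\Omega$ and $\Omega^2M\cong M$ for every non-free indecomposable lattice \cite[Chapter 7]{Yoshino}. Over a normal surface singularity with canonical module $\omega$, the lattice $\tau M$ is the reflexive hull of $M\otimes\omega$ \cite[Chapter 11]{Yoshino}. So the only indecomposable lattices which are not periodic are the finitely many reflexive powers of $\omega$. In both cases \ref{dichotomy} applies.
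\end{proof}

\subsection{The gap at m-dimension 2}

Krause \cite{Krause} and Herzog \cite{Herzog} showed that no Artin algebra has Krull--Gabriel dimension $1$. Hiramatsu and Yoshino \cite{HY} obtained a version for maximal Cohen--Macaulay modules under the assumption of uncountable Cohen--Macaulay type. For the orders considered here, \ref{infinite} lets us run Herzog's argument without that assumption.

\begin{proposition}\label{gap}
Suppose that $k$ is algebraically closed and that $\Lambda$ is not of finite lattice type. Then some object of $\mcal{C}/\mcal{C}_0$ has infinite length. If moreover $R$ is a discrete valuation domain then the m-dimension of $\pp^1_\Lambda(\Tf_\Lambda)$ is at least $3$ or is undefined.
\end{proposition}
\begin{proof}
The category $\mcal{A}:=\mcal{C}/\mcal{C}_0$ is non-zero. Suppose that all its objects have finite length. Let $F$ be simple in $\mcal{A}$ and let $x\in\End_{\mcal{A}}(F)$. Then $x$ acts naturally on $F(M)$ for all indecomposable $M$ outside a finite set $\mcal{X}$.

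For large $n$, the top of $\rad^nF$ involves no $S_M$ with $M\in\mcal{X}$. As $\rad^nF$ is finitely generated and has infinite length, there are $M\notin\mcal{X}$ and $a\in F(M)$ such that $a$ generates a subfunctor with infinite support. Choose a monic polynomial $q$ over $R$ such that $q(x)$ is zero on $F(M)$. Then $q(x)$ kills all images of $a$ outside $\mcal{X}$, so it fails to be injective on infinitely many indecomposable lattices. Hence $q(x)=0$ in the division ring $\End_{\mcal{A}}(F)$. So this division ring is algebraic over $k$ and equals $k$, contradicting \ref{infinite}.

Now let $R$ be a discrete valuation domain with $\mfrak{m}=\pi R$. The proof of \ref{infinite} shows that $\mcal{A}$ is generated, as a Serre subcategory, by $M\mapsto M/M\pi$. So the interval $[\pi|x,x=x]$ does not have m-dimension $\leq 1$. The infinitely many consecutive intervals $[\pi^{n+1}|x,\pi^n|x]$ are all isomorphic to it. Thus $\pp^1_\Lambda(\Tf_\Lambda)$ does not have m-dimension $\leq 2$.
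\end{proof}

\subsection{Blocks of group rings}

In this subsection $R$ is a complete discrete valuation domain of characteristic $0$ with maximal ideal $\pi R$, field of fractions $Q$ and residue field $k$ of characteristic $p$.

\begin{theorem}\label{blocks}
Let $G$ be a finite group and let $B$ be a block of $RG$ with defect group $P$.
\begin{enumerate}
\item If $B$ is of finite lattice type then $\pp^1_B(\Tf_B)$ has m-dimension $1$.
\item If $P\cong C_2\times C_2$ and $2R=\pi R$ then $\pp^1_B(\Tf_B)$ has m-dimension $3$.
\item In all other cases $\pp^1_B(\Tf_B)$ has neither m-dimension nor breadth.
\end{enumerate}
\end{theorem}

We first reduce to $p$-groups.

\begin{lemma}\label{reduce}
The lattices $\pp^1_B(\Tf_B)$ and $\pp^1_{RP}(\Tf_{RP})$ have the same m-dimension and the same breadth, and $B$ is of finite lattice type if and only if $RP$ is. If $P'\leq P$ and $\pp^1_{RP'}(\Tf_{RP'})$ does not have breadth then neither does $\pp^1_{RP}(\Tf_{RP})$.
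\end{lemma}
\begin{proof}
Let $I:\Tf_\Lambda\to\Tf_{\Lambda'}$ be an interpretation functor such that every $\Lambda'$-lattice is a summand of the image of a $\Lambda$-lattice. Then $\pp^1_{\Lambda'}(\Tf_{\Lambda'})$ embeds in $\pp^n_\Lambda(\Tf_\Lambda)$ for some $n$, by \cite[2.13]{Gregory}.

As bimodules, $B$ is a summand of $B\otimes_{RP}B$ and $RP$ is a summand of $B$ \cite[\S 6.2]{Linckelmann}. So both restriction from $B$ to $RP$ and $-\otimes_{RP}B$ have the above property. Together with the Krull--Schmidt theorem this gives the first sentence. Restriction from $RP$ to $RP'$ also has this property, which gives the second.
\end{proof}

\begin{lemma}\label{wild}
Let $P$ be a $p$-group and $\Lambda:=RP$. Suppose that either $QP$ has at least five simple factors, or $P\cong C_2\times C_2$ and $2\in\pi^2R$. Then $\pp^1_\Lambda(\Tf_\Lambda)$ does not have breadth.
\end{lemma}
\begin{proof}
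The algebra $A:=k\langle\alpha,\beta\rangle/(\alpha,\beta)^3$ is wild, so $\pp^1_A$ does not have breadth \cite[\S 2]{GP}. For a finite-dimensional $A$-module $T$, let $W:=T^3$. Let $K_1,K_2,K_3$ be the coordinate axes of $W$, let $K_4$ be the diagonal and let
\[K_5:=\{(u,v,u(1+\alpha)+v(1+\beta))\mid u,v\in T\}.\]
Then $K_1\cap\ldots\cap K_4=0$. Since $1+\alpha$, $1+\beta$ and $1+\alpha+\beta$ are units, $K_5+K_j=W$ for $1\leq j\leq 4$. The $A$-module $T$ is recovered from the system $(W;K_1,\ldots,K_5)$ by pp formulae which do not depend on $T$. It is therefore enough to give pp formulae which define a $k$-vector space with five subspaces in each $\Lambda$-lattice, in such a way that all these systems occur. For then $\pp^1_A$ embeds in a quotient of $\pp^n_\Lambda(\Tf_\Lambda)$ for some $n$.

In the first case, choose non-zero orthogonal central idempotents $e_1,\ldots,e_5$ of $QP$ with sum $1$. Let $J$ be the radical of $\Lambda$, so that $\Lambda/J=k$. For a lattice $M$ put $M_j:=\{m\in M\mid me_j\in MJe_j\}$. This is pp-definable, since $\pi^ne_j\in\Lambda$ for some $n$. Consider the space $M/\bigcap_jM_j$ with the images of the $M_j$ as subspaces.

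Given a system as above, put $Y_j:=W/K_j$ and view $W$ as a subspace of $\bigoplus_{j=1}^5Y_j$. Let $\widetilde{Y}_j$ be a free $\Lambda e_j$-module with top $Y_j$, and let $M$ be the preimage of $W$ in $\bigoplus_j\widetilde{Y}_j$. This is a $\Lambda$-lattice, and $Me_j=\widetilde{Y}_j$ by Nakayama's lemma. So the system defined in $M$ is $(W;K_1,\ldots,K_5)$.

In the second case, let $e_1,\ldots,e_4$ be the primitive idempotents of $QP$ and let $\Gamma:=\bigoplus_jRe_j$. Then $\Lambda\subseteq R+\pi^2\Gamma$. For a lattice $M$, consider the subspace
\[\{y+M\Gamma\pi\mid y\in M\Gamma\text{ and }y\pi\in M+M\Gamma\pi^2\}\]
of $M\Gamma/M\Gamma\pi$. Equip it with the kernels of $e_1,\ldots,e_4$ and the image of $M$. All of these are pp-definable, since $\pi^n\Gamma\subseteq\Lambda$ for some $n$.

Given a system as above, view $W$ as a subspace of $Y:=\bigoplus_{j=1}^4W/K_j$. Let $\widetilde{Y}$ be a $\Gamma$-lattice with $\widetilde{Y}/\widetilde{Y}\pi=Y$, and lift $K_5\subseteq W$ to direct summands $\widetilde{K}\subseteq\widetilde{W}$ of the $R$-module $\widetilde{Y}$. Then
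\[M:=\widetilde{K}+\widetilde{W}\pi+\widetilde{Y}\pi^2\]
is a $\Lambda$-lattice. Since $K_5+K_j=W$ for $j\leq 4$, we have $M\Gamma=\widetilde{Y}$. Also $M\cap\widetilde{Y}\pi=\widetilde{W}\pi+\widetilde{Y}\pi^2$. So the system defined in $M$ is again $(W;K_1,\ldots,K_5)$.
\end{proof}

\begin{lemma}\label{klein}
If $2R=\pi R$ and $\Lambda:=R[C_2\times C_2]$ then $\pp^1_\Lambda(\Tf_\Lambda)$ has m-dimension $3$.
\end{lemma}
\begin{proof}
Let $\Gamma\cong R^4$ be the maximal order and let $\Lambda':=R+2\Gamma\supseteq\Lambda$. The character table of $C_2\times C_2$ has determinant $\pm 16$, so $\ell(\Gamma/\Lambda)=4$, while $\ell(\Gamma/\Lambda')=3$. Hence $\Lambda'$ is the unique minimal overring of the Gorenstein local ring $\Lambda$. By \cite[7.2]{Bass}, every indecomposable $\Lambda$-lattice other than $\Lambda$ is a $\Lambda'$-lattice.

The action of $\Lambda'$ on its lattices is pp-definable over $\Lambda$, so $\pp^1_{\Lambda'}(\Tf_{\Lambda'})$ is a quotient of $\pp^1_\Lambda(\Tf_\Lambda)$. In either lattice, an interval has finite length exactly when the corresponding functor has finite support and values of finite length. Since $2\Lambda'\subseteq\Lambda\subseteq\Lambda'$, this condition is not affected by omitting the lattice $\Lambda$. So the two pp-lattices become isomorphic after collapsing intervals of finite length, and hence have the same m-dimension.

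Finally $\rad\,\Lambda'=2\Gamma=\rad\,\Gamma$. So $\Lambda'$ is a B\"ackstr\"om order whose associated hereditary algebra is of type $\widetilde{D}_4$. Now apply \cite[3.17]{Gregory}.
\end{proof}

\begin{proof}[Proof of theorem \ref{blocks}]
By \ref{reduce} we may assume that $B=RP$. Then (1) is \cite[5.1]{Tfpart} and (2) is \ref{klein}. Suppose that neither of these cases applies.

If $P$ has no subgroup isomorphic to $C_p\times C_p$ then it is cyclic or generalised quaternion. So $\Omega^4M\cong M$ for every non-projective indecomposable lattice $M$. Since $RP$ is a symmetric order, $\tau=\Omega$. Hence \ref{dichotomy} applies.

Otherwise, by \ref{reduce}, it is enough to find a subgroup of $P$ satisfying the hypotheses of \ref{wild}. If $p$ is odd then $C_p\times C_p$ will do, since its rational group algebra has $p+2\geq 5$ simple factors. If $P\cong C_2\times C_2$ then $2\in\pi^2R$, as we are not in case (2). In the remaining case $P$ has a subgroup of order $8$ containing $C_2\times C_2$. This subgroup is elementary abelian, $C_4\times C_2$ or dihedral, and its rational group algebra has $8$, $6$ or $5$ simple factors respectively.
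\end{proof}

\end{document}
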